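\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{dfn}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\smin}{s_{\min}}

\begin{document}

\title[Noisy banded Toeplitz matrices]{A short proof of the limit law for noisy banded Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_N$ be the $N\times N$ Toeplitz matrix of a Laurent polynomial ${\bm a}$. Basak, Paquette and Zeitouni showed that, once a polynomially small and rather general noise is added to $T_N$, the empirical measure of its eigenvalues converges to the image under ${\bm a}$ of the uniform law on the unit circle. We give a short, self-contained proof of their theorem under the original hypotheses. The idea is to divide the noisy matrix by a circulant one and to apply Schur's inequality to the eigenvalues of the quotient. No distribution of singular values is studied, and no auxiliary perturbation is needed.
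\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge 0$ and a Laurent polynomial
\[
{\bm a}(\lambda):=\sum_{k=-d}^{d}a_k\lambda^k,\qquad \lambda\in\mathbb{S}^1:=\{z\in\C:|z|=1\},
\]
with complex coefficients, any of which may vanish. Put $a_k:=0$ for $|k|>d$. The Toeplitz matrix with symbol ${\bm a}$ is
\[
T_N:=(a_{j-i})_{i,j=1}^N .
\]
If $A_N$ is an $N\times N$ matrix with eigenvalues $\lambda_1,\dots,\lambda_N$, always listed with algebraic multiplicity, its empirical spectral distribution (ESD) is
\[
L_N^A:=\frac1N\sum_{i=1}^N\delta_{\lambda_i}.
\]
We write $\|A\|$ for the operator norm, $\|A\|_{\HS}:=(\sum_{i,j}|A_{i,j}|^2)^{1/2}$ for the Hilbert--Schmidt norm, and $\smin(A):=\min_{\|v\|=1}\|Av\|$. We abbreviate $A-z\Id_N$ to $A-z$.

This paper gives a new proof of the main result of Basak, Paquette and Zeitouni \cite{BPZ}, which identifies the limiting ESD of small random perturbations of $T_N$. The hypotheses on the noise are theirs.

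\begin{assumption}\label{ass:noise}
The random complex $N\times N$ matrices $E_N$ have the following two properties.
\begin{enumerate}
\item[(i)] $\E\|E_N\|_{\HS}^2=O(N^2)$.
\item[(ii)] To each $\alpha>0$ corresponds a $\beta>0$ such that every deterministic sequence $M_N$ with $\|M_N\|=O(N^\alpha)$ satisfies
\[
\P\big(\smin(E_N+M_N)\le N^{-\beta}\big)=o(1).
\]
\end{enumerate}
\end{assumption}

Let $\mu_{\bm a}$ be the image under ${\bm a}$ of the uniform probability measure on $\mathbb{S}^1$.

\begin{theorem}[{\cite[Theorem 1.2]{BPZ}}]\label{thm:main}
Let $E_N$ satisfy Assumption \ref{ass:noise}, let $\gamma>\frac12$, and set $X_N:=T_N+N^{-\gamma}E_N$. Then $L_N^X\to\mu_{\bm a}$ weakly, in probability. That is, $\int f\,dL_N^X\to\int f\,d\mu_{\bm a}$ in probability for every bounded continuous $f$ on $\C$.
\end{theorem}

Examples of admissible noise are listed in \cite[Section 1]{BPZ}. They include matrices of i.i.d.\ entries with a fixed law of finite, non-zero variance. The mean need not vanish, so for $\gamma\le1$ the perturbation need not be small in operator norm.

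As in the earlier proofs, we reach the ESD through its logarithmic potential.

\begin{dfn}[Log-potential]
For an $N\times N$ matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_N$, set
\[
\LL_A(z):=\frac1N\sum_{i=1}^N\log|z-\lambda_i|=\frac1N\log|\det(A-z)|,\qquad z\in\C.
\]
\end{dfn}

We compare the log-potential of $X_N$ with that of a circulant matrix by a single application of the following deterministic inequality. Here $\log_+t:=\max\{\log t,0\}$.

\begin{theorem}[Comparison of determinants]\label{thm:det}
For any invertible $N\times N$ matrices $A$ and $B$,
\begin{equation}\label{eq:det}
\left|\frac1N\log\frac{|\det A|}{|\det B|}\right|
\le\left(1+\log_+\frac{\|B\|}{\smin(A)}\right)\frac{\|A-B\|_{\HS}}{\sqrt N\,\smin(B)} .
\end{equation}
\end{theorem}

\begin{remark}
What matters in \eqref{eq:det} is that $\smin(A)$ appears only inside a logarithm. A polynomial lower bound on it, which is all that Assumption \ref{ass:noise}(ii) provides, then costs only a factor $\log N$. The example $A=t\Id_N$, $B=\Id_N$, $t\downarrow0$, shows that the logarithm is needed.
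\end{remark}

\subsection{Related results and extensions}

The Jordan block, ${\bm a}(\lambda)=\lambda$, was treated in \cite{DH,GWZ,W}, and triangular banded matrices with complex Gaussian noise in \cite{BPZ0}. The proof of Theorem \ref{thm:main} in \cite{BPZ} has two parts. The first handles a special random perturbation supported in the corners, using an expansion in minors, Widom's formula and an anti-concentration bound. The second exchanges that perturbation for $N^{-\gamma}E_N$, using Stieltjes transforms of singular value distributions. Another route goes through Grushin problems. It is taken by Sj\"ostrand and Vogel \cite{SV,SV1} for Gaussian noise, and by Vogel and Zeitouni \cite{VZ}, who express the log-determinant through the singular values of the unperturbed matrix when the noise is small in operator norm.

The closest work to ours, and the simplest earlier approach that we know, is that of O'Rourke and Wood \cite{OW}. The plan of comparing $X_N$ with the circulant matrix $C_N$ of the same symbol is taken from them. (Approximating Toeplitz matrices by circulants is classical, see \cite{Gray}, and circulants also appear in \cite{SV,SV1}.) Their method passes through the intermediate matrix $C_N+N^{-\gamma}E_N$ and rests on two comparison principles, both based on singular values. One is for perturbations of low rank. The other is for perturbations of small operator norm, and involves a count of the small singular values. Theorem \ref{thm:det} does the work of both principles at once, and its proof takes a few lines. There is no intermediate matrix, and no singular values are compared, truncated or counted. Since only the Hilbert--Schmidt norm of the perturbation enters, all of Assumption \ref{ass:noise} and all $\gamma>\frac12$ are covered directly. On the other hand, \cite{OW,SV,SV1} contain local and quantitative results that we do not address.

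The quotient $\det(X_N-z)/\det(C_N-z)$ is a perturbation determinant, and it is classical to bound such determinants from above by the inequalities of Schur and Weyl; see \cite[Chapter IV]{GK} and \cite{DHK}. Similar quotients are used in \cite{BCC} to study outliers. The observation made here is that the same argument gives a lower bound with only a logarithmic loss, and that this is enough for Theorem \ref{thm:main}. We know of no reference for \eqref{eq:det}, although so elementary an inequality may have been noticed in other contexts. The passage from log-potentials to measures is the standard replacement principle of Tao and Vu \cite[Theorem 2.1]{TV}; we include its short proof.

The proof also applies to somewhat larger noise and to some infinite symbols, see Remark \ref{rem:ext}. Continuous symbols are treated in the survey \cite{B}, and twisted Toeplitz matrices in \cite{BPZ0,Noel}.

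\subsection*{Outline of the rest of the paper}
Section \ref{sec:outline} explains the idea on an example. Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem \ref{thm:det}, which is proved in Section \ref{sec:det}. Appendix \ref{sec:app} states and proves the two standard facts that we use.

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

The matrix $X_N$ is close to the normal matrix $C_N$ in the norm $N^{-1/2}\|\cdot\|_{\HS}$. Closeness to a normal matrix in this norm does not determine the ESD. Closeness to the \emph{identity} does, by Schur's inequality. We therefore fix $z$ off the curve ${\bm a}(\mathbb{S}^1)$ and consider the quotient
\[
(C_N-z)^{-1}(X_N-z)=\Id_N+(C_N-z)^{-1}(X_N-C_N).
\]
Its eigenvalues $\zeta_i$ are on average polynomially close to $1$, and $\LL_{X_N}(z)-\LL_{C_N}(z)$ is the average of the numbers $\log|\zeta_i|$. This average can fail to be small only if some $\zeta_i$ is smaller than every power of $1/N$. Assumption \ref{ass:noise}(ii) excludes that.

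To illustrate, let ${\bm a}(\lambda)=\lambda$, and in place of the noise put a number $\delta$ in the entry $(N,1)$. The value $\delta=1$ gives $C_N$. The quotient then has $N-1$ eigenvalues equal to $1$, and the last one is $(z^N-\delta)/(z^N-1)$. Let $0<|z|<1$. If $\delta=0$, this eigenvalue is exponentially small and shifts the log-potential by $\log|z|+o(1)$, which is why the theorem fails without noise. If $\delta=N^{-\gamma}$, the shift is only $O(N^{-1}\log N)$.

\section{Proof of Theorem \ref{thm:main} using Theorem \ref{thm:det}}\label{sec:main}

Let $S_N$ be the cyclic shift: $(S_N)_{i,j}=1$ if $j\equiv i+1 \pmod N$, and $(S_N)_{i,j}=0$ otherwise. It is unitary, and its eigenvalues are the $N$-th roots of unity. Hence
\[
C_N:=\sum_k a_kS_N^k
\]
is normal, with eigenvalues ${\bm a}(e^{2\pi\mathrm{i}j/N})$, $1\le j\le N$. By convergence of Riemann sums, $L_N^C\to\mu_{\bm a}$ weakly.

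The matrix $S_N^k$ consists of ones along the diagonal $j-i=k$, at most $|k|$ further ones, and zeros. Therefore
\begin{equation}\label{eq:TC}
\|T_N-C_N\|_{\HS}\le\sum_k|k|^{1/2}|a_k|=O(1).
\end{equation}
Set $\eta_N:=N^{-1/2}\|X_N-C_N\|_{\HS}$. By \eqref{eq:TC}, Assumption \ref{ass:noise}(i) and $\gamma>\frac12$,
\begin{equation}\label{eq:eta}
\E\,\eta_N^2=O(N^{-1}+N^{1-2\gamma})=o\big((\log N)^{-2}\big).
\end{equation}

Fix $z\notin{\bm a}(\mathbb{S}^1)$, and let $r>0$ be its distance from ${\bm a}(\mathbb{S}^1)$. Since $C_N$ is normal, $\smin(C_N-z)\ge r$. Both $\|C_N-z\|$ and $\|T_N-z\|$ are at most $K:=|z|+\sum_k|a_k|$. Assumption \ref{ass:noise}(ii), with $\alpha=\gamma$ and $M_N=N^\gamma(T_N-z)$, shows that with probability $1-o(1)$,
\[
\smin(X_N-z)=N^{-\gamma}\smin(E_N+M_N)>N^{-\beta-\gamma}.
\]
On this event, Theorem \ref{thm:det} with $A=X_N-z$ and $B=C_N-z$ gives
\[
|\LL_{X_N}(z)-\LL_{C_N}(z)|\le\big(1+\log_+(KN^{\beta+\gamma})\big)\,\frac{\eta_N}{r}.
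\]
The right side tends to $0$ in probability, by \eqref{eq:eta}. The smooth curve ${\bm a}(\mathbb{S}^1)$ has zero area, so $\LL_{X_N}(z)-\LL_{C_N}(z)\to0$ in probability for Lebesgue a.e.\ $z$.

Finally, $\|C_N\|_{\HS}^2\le N\|C_N\|^2=O(N)$, and so $\E\|X_N\|_{\HS}^2=O(N)$ by \eqref{eq:eta}. Lemma \ref{lem:pot} now shows that $L_N^X\to\mu_{\bm a}$ weakly, in probability. \qed

\begin{remark}\label{rem:ext}
The same proof gives two extensions.
\begin{enumerate}
\item The factor $N^{-\gamma}$ may be replaced by any sequence $\delta_N$ such that $\delta_N\sqrt N\log N\to0$ and $\delta_N\ge N^{-\alpha}$ for some $\alpha>0$. Indeed, $\E\,\eta_N^2=O(N^{-1}+N\delta_N^2)$ is still $o((\log N)^{-2})$, and the choice $M_N=\delta_N^{-1}(T_N-z)$ gives $\smin(X_N-z)>N^{-\alpha-\beta}$ with probability $1-o(1)$.
\item The symbol may have infinitely many terms, provided $\sum_k|k||a_k|<\infty$. Then \eqref{eq:TC} holds as written, and ${\bm a}(\mathbb{S}^1)$ has zero area because ${\bm a}$ is $C^1$.
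\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

Let $\zeta_1,\dots,\zeta_N$ be the eigenvalues of $B^{-1}A$, so that $\prod_i\zeta_i=\det A/\det B$. The numbers $\zeta_i-1$ are the eigenvalues of $B^{-1}(A-B)$. By Cauchy--Schwarz and Schur's inequality (Lemma \ref{lem:schur}),
\begin{equation}\label{eq:near1}
\frac1N\sum_{i=1}^N|\zeta_i-1|\le\frac{\|B^{-1}(A-B)\|_{\HS}}{\sqrt N}\le\frac{\|A-B\|_{\HS}}{\sqrt N\,\smin(B)}.
\end{equation}
For each $i$ there is a unit vector $v$ with $Av=\zeta_iBv$. Taking norms gives
\begin{equation}\label{eq:not0}
\frac1{|\zeta_i|}\le\frac{\|B\|}{\smin(A)}.
\end{equation}
Next, for every $t>0$,
\begin{equation}\label{eq:scalar}
|\log t|\le\Big(1+\log_+\frac1t\Big)|t-1|.
\end{equation}
For $t\ge1$ this reads $\log t\le t-1$, and for $t<1$ it rearranges to $\log\frac1t\le\frac1t-1$. Taking $t=|\zeta_i|$ in \eqref{eq:scalar}, and using \eqref{eq:not0} and $\big||\zeta_i|-1\big|\le|\zeta_i-1|$, we get
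\[
\big|\log|\zeta_i|\big|\le\left(1+\log_+\frac{\|B\|}{\smin(A)}\right)|\zeta_i-1|.
\]
Averaging over $i$ and applying \eqref{eq:near1} proves \eqref{eq:det}. \qed

\appendix
\section{Two standard facts}\label{sec:app}

\begin{lemma}[Schur's inequality]\label{lem:schur}
The eigenvalues $\lambda_i$ of a square matrix $A$ satisfy $\sum_i|\lambda_i|^2\le\|A\|_{\HS}^2$.
\end{lemma}

\begin{proof}
$A$ is unitarily conjugate to a triangular matrix, which has the same Hilbert--Schmidt norm and has the $\lambda_i$ on its diagonal.
\end{proof}

The second fact is a form of \cite[Theorem 2.1]{TV}, and the proof below is the usual one.

\begin{lemma}\label{lem:pot}
Let $X_N$ be random and $C_N$ deterministic $N\times N$ matrices with $\E\|X_N\|_{\HS}^2+\|C_N\|_{\HS}^2=O(N)$. Suppose that $L_N^C$ converges weakly to a probability measure $\mu$, and that for Lebesgue a.e.\ $z\in\C$,
\[
h_N(z):=\LL_{X_N}(z)-\LL_{C_N}(z)\to0\qquad\text{in probability}.
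\]
Then $L_N^X\to\mu$ weakly, in probability.
\end{lemma}

\begin{proof}
Let $m$ be Lebesgue measure on $\C$, and let $f$ be smooth with compact support in a disc $D$. Green's formula $f(w)=\frac1{2\pi}\int_D\Delta f(z)\log|z-w|\,dm(z)$ gives
\begin{equation}\label{eq:green}
\left|\int f\,dL_N^X-\int f\,dL_N^C\right|\le\frac{\|\Delta f\|_\infty}{2\pi}\int_D|h_N|\,dm .
\end{equation}
Since $\log|u|$ is square integrable on $\{|u|\le1\}$ and lies between $0$ and $|u|$ elsewhere, there is a constant $c_D$ with $\int_D\log^2|z-w|\,dm(z)\le c_D(1+|w|^2)$ for all $w\in\C$. By Cauchy--Schwarz and Lemma \ref{lem:schur}, every $N\times N$ matrix $A$ therefore satisfies
\[
\int_D\LL_A^2\,dm\le c_D\big(1+N^{-1}\|A\|_{\HS}^2\big).
\]
Hence $c:=\sup_N\E\int_Dh_N^2\,dm$ is finite. For $t>0$ we have $|h_N|\le\min\{|h_N|,t\}+h_N^2/t$, so
\[
\E\int_D|h_N|\,dm\le\int_D\E\min\{|h_N(z)|,t\}\,dm(z)+\frac ct .
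\]
The integral on the right tends to $0$ as $N\to\infty$, by bounded convergence. As $t$ is arbitrary, the left side tends to $0$. By \eqref{eq:green}, $\int f\,dL_N^X\to\int f\,d\mu$ in probability. By uniform approximation, the same holds for every continuous $f$ of compact support.

Now let $f$ be bounded and continuous, and let $\varepsilon>0$. Choose a continuous, compactly supported $\chi:\C\to[0,1]$ with $\int\chi\,d\mu>1-\varepsilon$. Then $\int\chi\,dL_N^X>1-\varepsilon$ with probability $1-o(1)$. On this event, replacing $f$ by $f\chi$ changes each of $\int f\,dL_N^X$ and $\int f\,d\mu$ by at most $\varepsilon\|f\|_\infty$. Since the convergence holds for $f\chi$ and $\varepsilon$ is arbitrary, it holds for $f$.
\end{proof}

\end{document}
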